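# A short proof of the hydrodynamic limit for evolving Young diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fatkullin, Sethuraman and Xue proved hydrodynamic limits, in three energy regimes, for a zero-range dynamics on Young diagrams. We give a short self-contained proof of all three. It uses no block estimate, entropy, spectral gap, Hopf–Cole transformation or parabolic theory. In the linear regimes, the equation is closed by a one-site comparison with equilibrium. In the nonlinear regime, it is closed by computing the evolution of the squared height function in two ways.

## 1. Statement and background

### The model

Let $\mathcal E_k=U(\ln k)$, where $U:[0,\infty)\to(0,\infty)$ is differentiable, $U'$ is bounded, $U(\infty)=\infty$, and the limit $U'(\infty)$ exists and equals $0$ or $1$. Fix $\beta\ge0$ with $\gamma:=\beta U'(\infty)<1$, and fix $0\le c<c_0:=\min_k e^{\beta\mathcal E_k}$. For $N,k\ge1$ put
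$$
B=e^{\beta\mathcal E_N},\qquad \lambda_k=e^{-\beta(\mathcal E_{k+1}-\mathcal E_k)-1/N},\qquad \theta_k=c\,e^{-\beta\mathcal E_k-k/N}.
$$
The $\lambda_k$ are bounded uniformly in $k$ and $N$, and $\theta_k\le c/c_0<1$.

The process $\eta_t=(\eta_t(k))_{k\ge1}$ consists of finitely many particles on $\{1,2,\dots\}$. Each occupied site $k$ sends one particle to $k+1$ at rate $N^2\lambda_k$ and, if $k>1$, one particle to $k-1$ at rate $N^2$. The empirical measure and the height function of the rescaled Young diagram are
$$
\pi^N_t=\frac BN\sum_{k\ge1}\eta_t(k)\,\delta_{k/N},\qquad \psi^N(t,x)=\pi_t^N([x,\infty)),\qquad \psi^N(t,\infty)=0 .
$$

Let $\mathcal R$ be the product measure with marginals $\mathcal R(\eta(k)=n)=(1-\theta_k)\theta_k^n$. It is carried by finite configurations, since $\sum_k\theta_k<\infty$. Let $0\le\rho_0\in L^1(0,\infty)$ and $\psi_0(x)=\int_x^\infty\rho_0$. We make two assumptions on the law $\nu^N$ of $\eta_0$.

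* **(H1)** $\nu^N$ is stochastically dominated by $\mathcal R$.
* **(H2)** $\psi^N(0,x)\to\psi_0(x)$ in probability for every $x\ge0$.

### The limit equations

Put $b(x)=1+\gamma/x$. The three regimes, and the functions $\Phi$ and $\phi$, are as follows. In each case $\phi\in L^1(0,\infty)$.

| Regime | $b(x)$ | $\Phi(r)$ | $\phi(x)$ |
|---|---|---|---|
| $\beta=0$ | $1$ | $r/(1+r)$ | $ce^{-x}/(1-ce^{-x})$ |
| $U'(\infty)=1,\ 0<\beta<1$ | $1+\beta/x$ | $r$ | $cx^{-\beta}e^{-x}$ |
| $U'(\infty)=0,\ \beta>0$ | $1$ | $r$ | $ce^{-x}$ |

Fix any $T>0$ and let $Q=(0,T)\times(0,\infty)$. All differential equations are meant in the sense of distributions on $Q$. We write $f_t=f(t,\cdot)$ and $\langle f,g\rangle=\int_0^\infty fg\,dx$.

A *density solution* is a function $\rho$ with initial value $\rho_0$ such that $t\mapsto\rho_t\,dx$ is vaguely continuous on $[0,T]$, $0\le\rho_t\le\phi$ and $\int\rho_t=\int\rho_0$ for all $t$, and
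$$
\partial_t\rho=\partial_x^2\Phi(\rho)+\partial_x\big(b\,\Phi(\rho)\big).\tag{1}
$$
Each $\rho_t$ is considered up to null sets.

A *shape solution* is a continuous function $\psi$ on $[0,T]\times[0,\infty]$ such that
$$
\psi(0,\cdot)=\psi_0,\quad \psi(t,0)=\psi_0(0),\quad\psi(t,\infty)=0,\quad 0\le\psi(t,x)-\psi(t,y)\le\int_x^y\phi\quad(x<y),\tag{2}
$$
$$
\partial_t\psi=-(\partial_x+b)\,\Phi(-\partial_x\psi).\tag{3}
$$
The last condition in (2) says that $\psi_t$ is absolutely continuous with $0\le-\partial_x\psi\le\phi$.

These are the weak solutions of [FSX]. There the test functions need not vanish at $t=0$, which is equivalent by continuity in time.

**Theorem.** *Assume (H1) and (H2). There is exactly one density solution $\rho$ and exactly one shape solution $\psi$. They satisfy $\psi(t,x)=\int_x^\infty\rho_t$, and*
$$
\sup_{t\le T}\ \sup_{x\ge0}\ |\psi^N(t,x)-\psi(t,x)|\longrightarrow0\quad\text{in probability.}\tag{4}
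$$
*Moreover, for every $G\in C_c^\infty(0,\infty)$,*
$$
\sup_{t\le T}\Big|\int G\,d\pi^N_t-\langle G,\rho_t\rangle\Big|\longrightarrow0\quad\text{in probability.}\tag{5}
$$

### Previous results

Fatkullin, Sethuraman and Xue [FSX, Theorems 2.4–2.6 and Corollary 2.7] proved uniqueness, and convergence of $\pi^N_t$ and $\psi_t^N$ against test functions at each fixed time. They assume (H1), a relative entropy bound $H(\nu^N|\mathcal R)=O(N/B)$, and that
$$
\nu^N\text{ is a product measure with}\quad\sum_{k\ge1}\Big|\frac BN E_{\nu^N}\eta(k)-\int_{(k-1)/N}^{k/N}\rho_0\Big|\to0.\tag{6}
$$
Lemma 3(d) shows that these assumptions imply (H2). The Theorem therefore contains their results in full.

To my knowledge, theirs is the only proof in the literature. It needs a local one-block estimate in all regimes, and also a two-block estimate when $\beta=0$. These rest on spectral gap bounds, the entropy inequality, the Feynman–Kac formula, a Rayleigh expansion and the equivalence of ensembles. Uniqueness is deduced from a maximum principle for parabolic equations with measurable coefficients. See [S] for a recent account of the standard methods.

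Block estimates have been avoided in related settings:

* Funaki and Sasada [FS] treat a $\beta=0$ model with a boundary reservoir. They transform both the process and the equation into those of an exclusion process. They then apply the theorem of Gärtner [G], which rests on a microscopic Hopf–Cole transformation.
* Marahrens, Menegaki and Mouhot [MMM] obtain quantitative limits for mean-zero zero-range processes on a torus, with linearly growing jump rates and positive $C^3$ profiles.

Neither result covers the present model.

### What is new

The contribution is the proof. The main task is to express the weak limit $v$ of the jump rate $B\mathbf 1_{\{\eta(k)>0\}}$ through the weak limit $\rho$ of $B\eta(k)$. We do this without proving any form of local equilibrium.

* For $\beta>0$, the difference of the two quantities is $B(\eta(k)-1)^+$. This function is increasing and has small equilibrium mean, so $v=\rho$.
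* For $\beta=0$, we compute $\partial_t(\psi^2/2)$ both before and after passing to the limit. The two answers are identical except for one term. That term is $\rho-v$ in the first, because $n\mathbf 1_{\{n>0\}}=n$, and $\rho v$ in the second. Hence $v=\rho/(1+\rho)$.

The chain rule behind the second computation also proves uniqueness. As by-products, the convergence is uniform in space and time, and the initial law need not be a product measure or satisfy an entropy bound.

Only textbook facts are used without proof: detailed balance, Dynkin's martingale, Doob's inequality, mollification, the Arzelà–Ascoli argument, and vague compactness of bounded sets of measures.

The ideas have precedents. Squaring the height function is the $H^{-1}$ method; see Chang and Yau [CY]. Varadhan [V] used a quadratic functional to exclude oscillations after a local equilibrium step. Identifying a weak limit through a product is the idea of compensated compactness [T], applied to particle systems in [FT]. Squaring and then using $n\mathbf 1_{\{n>0\}}=n$ is the classical way to find a mean queue length [K]. Comparison with $\mathcal R$ by coupling is standard and is also used in [FSX]. The truncation in the uniqueness proof is Stampacchia's.

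## 2. The limit equation

**Lemma 1 (chain rule).** *Let $f,\partial_xf,v\in L^\infty_{\rm loc}(Q)$ satisfy $\partial_tf=-(\partial_x+b)v$. Then for every $F\in C^2(\mathbb R)$,*
$$
\partial_tF(f)=-(\partial_x+b)\big(F'(f)\,v\big)+F''(f)\,v\,\partial_xf .
$$

*Proof.* Let the superscript $\delta$ denote mollification in $(t,x)$. On any compact subset of $Q$, for small $\delta$, we have $\partial_tf^\delta=-\partial_xv^\delta-(bv)^\delta$. Hence
$$
\partial_tF(f^\delta)=-\partial_x\big(F'(f^\delta)v^\delta\big)-F'(f^\delta)(bv)^\delta+F''(f^\delta)\,v^\delta\,(\partial_xf)^\delta .
$$
As $\delta\to0$, each mollified function converges almost everywhere and stays locally bounded. Dominated convergence gives the claim. ∎

**Lemma 2.** *The relation $\psi(t,x)=\int_x^\infty\rho_t$ is a bijection between density solutions and shape solutions. There is at most one of each.*

*Proof.* Let $\psi$ be a shape solution and $\rho=-\partial_x\psi$. Differentiating (3) gives (1). Vague continuity follows from $\langle G,\rho_t\rangle=\langle G',\psi_t\rangle$, and the remaining conditions follow from (2).

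Conversely, let $\rho$ be a density solution. Then $\psi$ satisfies (2), and it is continuous because $\rho$ is vaguely continuous and dominated by $\phi\in L^1$. By (1), the distribution $S=\partial_t\psi+(\partial_x+b)\Phi(\rho)$ satisfies $\partial_xS=0$. Its value on a test function is therefore unchanged when that function is translated to the right. But $\psi$, $\Phi(\rho)$ and $b\Phi(\rho)$ tend to $0$ as $x\to\infty$, uniformly in $t$. So $S=0$, which is (3).

For uniqueness, let $\psi,\bar\psi$ be shape solutions, and put
$$
f=\psi-\bar\psi,\qquad v=\Phi(-\partial_x\psi)-\Phi(-\partial_x\bar\psi).
$$
Since $\Phi$ is increasing, $v\,\partial_xf\le0$. Fix $\varepsilon>0$. Take the convex $C^2$ function $F(r)=((|r|-\varepsilon)^+)^3$ and the weight $w(x)=x^\gamma e^x$, for which $w'=bw$. Lemma 1 gives
$$
\partial_t\big(wF(f)\big)+\partial_x\big(wF'(f)v\big)=wF''(f)\,v\,\partial_xf\le0 .
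$$
By (2), $|f(t,x)|\le\min\{\int_0^x\phi,\int_x^\infty\phi\}$. So $F(f)$ and $F'(f)$ vanish for $x$ outside a fixed compact subset of $(0,\infty)$. Integrating in $x$ shows that the continuous nonnegative function $t\mapsto\langle w,F(f_t)\rangle$ is nonincreasing. It vanishes at $t=0$, hence for all $t$. Thus $|f|\le\varepsilon$, and $\varepsilon$ was arbitrary. ∎

## 3. Two probabilistic lemmas

Below, $C$ denotes constants independent of $N$ and $k$. Put
$$
u_k=B\eta(k),\qquad v_k=B\mathbf 1_{\{\eta(k)>0\}},\qquad h_k=\frac1N\sum_{j\ge k}u_j .
$$
A sequence $(a_k)$ defines a step function $a^N(x)=a_{\lceil Nx\rceil}$ for $x>0$. Taking $\eta=\eta_t$, we obtain $u^N(t,x)$, $v^N(t,x)$ and $h^N=\psi^N$. The total mass $m^N=\psi^N(t,0)=\int u^N_t\,dx$ does not depend on $t$.

**Lemma 3 (comparison with equilibrium).** *Assume (H1).*

*(a) $B/N\to0$.*

*(b) For fixed $t$ and $0\le x<y\le\infty$, $\ \big(\psi^N(t,x)-\psi^N(t,y)-\int_x^y\phi\big)^+\to0$ in probability.*

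*(c) If $\beta>0$, then $\iint_Q|u^N-v^N|\to0$ in probability.*

*(d) Condition (6) implies (H2).*

*Proof.* Since $\theta_{k+1}=\lambda_k\theta_k$, the measure $\mathcal R$ satisfies detailed balance and is invariant. Construct the process from Poisson clocks on the directed bonds, each ring moving one particle if one is available. Every such update preserves the coordinatewise order. So (H1) gives
$$
\mathbb E f(\eta_t)\le E_{\mathcal R}f\qquad\text{for all increasing }f\ge0\text{ and all }t.\tag{7}
$$

(a) Fix $\alpha\in(\gamma,1)$. The function $|\beta U'|$ is bounded, and it is at most $\alpha$ outside a bounded interval. Hence
$$
\beta|\mathcal E_N-\mathcal E_k|\le C+\alpha|\ln(N/k)|.\tag{8}
$$
Taking $k=1$ gives $B\le CN^\alpha$.

(b) Let $r_k=E_{\mathcal R}u_k=B\theta_k/(1-\theta_k)$. By the mean value theorem, $B\theta^N(x)\to cx^{-\gamma}e^{-x}$ for every $x>0$. If $\beta=0$, then $B=1$. If $\beta>0$, then $B\to\infty$ and so $\theta^N(x)\to0$. In both cases $r^N\to\phi$ pointwise. By (8),
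$$
r^N(x)\le C\big(x^{-\alpha}+(1+x)^\alpha\big)e^{-x},
$$
so $r^N\to\phi$ in $L^1(0,\infty)$. Also $E_{\mathcal R}u_k^2=Br_k(1+\theta_k)/(1-\theta_k)\le CBr_k$, whence
$$
\frac1{N^2}\sum_kE_{\mathcal R}u_k^2\le \frac{CB}N\to0.\tag{9}
$$
Thus, under the product measure $\mathcal R$, the variable $Y=N^{-1}\sum_{Nx\le k<Ny}u_k$ has mean tending to $\int_x^y\phi$ and variance tending to $0$. Apply (7) to $(Y-\int_x^y\phi)^+$.

(c) The function $u_k-v_k=B(\eta(k)-1)^+$ is nonnegative and increasing. Its $\mathcal R$-mean is $r_k-B\theta_k=\theta_kr_k$. By (7) and dominated convergence,
$$
\mathbb E\iint_Q|u^N-v^N|\le T\int_0^\infty\theta^Nr^N\,dx\to0 .
$$

(d) Under (6), the mean of $\psi^N(0,x)$ tends to $\psi_0(x)$. Its variance tends to $0$ by independence, (H1) and (9). ∎

For $G\in C_c^\infty(0,\infty)$ put
$$
G_k=N\int_{(k-1)/N}^{k/N}G,\qquad D_k=N(\lambda_kG_{k+1}-G_k).
$$
By the mean value theorem, $N(1-\lambda^N)\to b$ locally uniformly on $(0,\infty)$. Hence, for large $N$, the functions $D^N$ are supported in a fixed compact subset of $(0,\infty)$, and
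$$
D^N\to G'-bG\quad\text{uniformly.}\tag{10}
$$
Finally, let $\tilde h_k=h_{k+1}+\frac1{2N}$.

**Lemma 4 (the height and its square).** *Assume (H1) and (H2), and let $G\in C_c^\infty(0,\infty)$. Then*
$$
\langle G,\psi^N_t-\psi^N_0\rangle=\int_0^t\langle D^N,v^N_s\rangle\,ds+M_1^N(t),\tag{11}
$$
*and, if $\beta=0$,*
$$
\tfrac12\big\langle G,(\psi^N_t)^2-(\psi^N_0)^2\big\rangle=\int_0^t\Big(\langle D^N,\tilde h^N_sv^N_s\rangle-\langle G,u^N_s-v^N_s\rangle\Big)ds+M_2^N(t),\tag{12}
$$
*where $\sup_{t\le T}|M^N_p(t)|\to0$ in probability for $p=1,2$.*

*Proof.* Let $\mathcal L$ be the generator of $\eta_t$, and let
$$
X_p=\frac1p\langle G,(\psi^N)^p\rangle=\frac1{pN}\sum_kG_kh_k^p .
$$
Each jump changes exactly one height:

* The jump $k\to k+1$ has rate $N^2\lambda_kv_k/B$ and raises $h_{k+1}$ by $B/N$.
* The jump $k\to k-1$ has rate $N^2v_k/B$ and lowers $h_k$ by $B/N$.

For large $N$ we have $G_1=0$, so the absence of the jump $1\to0$ does not affect the sums below. Therefore
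$$
\mathcal LX_1=\sum_kv_k(\lambda_kG_{k+1}-G_k)=\langle D^N,v^N\rangle .
$$
If $\beta=0$, then $B=1$ and
$$
\mathcal LX_2=\sum_kv_k\Big[\lambda_kG_{k+1}\tilde h_k-G_k\Big(h_k-\frac1{2N}\Big)\Big].
$$
Now $h_k-\frac1{2N}=\tilde h_k+\frac1N(u_k-1)$ and $v_k(u_k-1)=u_k-v_k$. Hence
$$
\mathcal LX_2=\frac1N\sum_kD_k\tilde h_kv_k-\frac1N\sum_kG_k(u_k-v_k).
$$
So (11) and (12) hold with $M_p^N$ the Dynkin martingale of $X_p$.

Condition on $\eta_0$. There are $Nm^N/B$ particles, so the total jump rate is at most $CN^3m^N/B$. Each jump changes $X_p$ by at most $\|G\|_\infty(m^N)^{p-1}B/N^2$. The predictable quadratic variation of $M_p^N$ at time $T$ is at most $T$ times the first bound times the square of the second. By Doob's inequality,
$$
\mathbb E\Big[\sup_{t\le T}M_p^N(t)^2\,\Big|\,\eta_0\Big]\le C\,(m^N)^{2p-1}\frac BN .
$$
Since $B/N\to0$ and $m^N\to\psi_0(0)$ in probability, the claim follows. ∎

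## 4. Proof of the Theorem

**Step 1. Reduction to a deterministic statement.** Realize the processes for all $N$ on one probability space. Choose a countable dense set $\mathcal G\subset C_c^\infty(0,\infty)$ such that every nonempty open subinterval of $(0,\infty)$ contains the support of a probability density from $\mathcal G$.

Consider the following countably many convergences in probability:

* (H2), for rational $x$;
* Lemma 3(b), for rational $t,x,y$, allowing also $y=\infty$;
* Lemma 3(c), if $\beta>0$;
* Lemma 4, for $G\in\mathcal G$.

Every sequence of $N$'s has a subsequence along which all of them hold almost surely. Fix such a subsequence and an outcome for which they all hold.

We will show that every further subsequence has a subsequence along which $\psi^N$ converges uniformly to a shape solution. This proves existence. By Lemma 2, the limit depends on neither the subsequences nor the outcome, so (4) follows. Then (5) follows from $\int G\,d\pi^N_t=\langle G',\psi_t^N\rangle$.

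**Step 2. Compactness.** Fix $\varepsilon>0$. Choose $0=x_0<x_1<\dots<x_n=\infty$, with the finite points rational, such that $\int_{x_{i-1}}^{x_i}\phi<\varepsilon$ for all $i$. For each rational $s$, Lemma 3(b) gives, for large $N$,
$$
\psi^N(s,x_{i-1})-\psi^N(s,x_i)\le\varepsilon\qquad(1\le i\le n).\tag{13}
$$
Choose probability densities $g_i\in\mathcal G$ supported in $(x_{i-1},x_i)$. Since $\int v^N_t\,dx\le m^N$ and $m^N$ is bounded, (10) and (11) give
$$
|\langle g_i,\psi^N_t-\psi^N_s\rangle|\le C_\varepsilon|t-s|+o(1),
$$
uniformly in $s$ and $t$. So there is $\delta>0$ such that, for large $N$, the left side is at most $\varepsilon$ whenever $|t-s|<\delta$.

Fix a rational $s$, take $N$ large, and let $|t-s|<\delta$ and $x\in[x_i,x_{i+1}]$. If $i\ge1$, monotonicity in $x$ and (13) give
$$
\psi^N(t,x)\le\langle g_i,\psi^N_t\rangle\le\langle g_i,\psi^N_s\rangle+\varepsilon\le\psi^N(s,x_{i-1})+\varepsilon\le\psi^N(s,x)+3\varepsilon .
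$$
If $i=0$, the same bound follows from $\psi^N(t,x)\le m^N=\psi^N(s,0)$. The lower bound $\psi^N(t,x)\ge\psi^N(s,x)-3\varepsilon$ follows in the same way, using $g_{i+2}$, or using $\psi^N\ge0$ on the last interval.

Together with (13), this shows that each point of the compact set $[0,T]\times[0,\infty]$ has a neighbourhood on which $\psi^N$ oscillates by at most $8\varepsilon$ for all large $N$. The $\psi^N$ are also uniformly bounded. The Arzelà–Ascoli argument therefore applies: a subsequence that converges on a countable dense set converges uniformly, and its limit $\psi$ is continuous.

By (H2), conservation of mass and Lemma 3(b), $\psi$ satisfies (2) at rational arguments. By continuity it satisfies (2) everywhere.

**Step 3. The equation with an unknown flux.** Put $\rho=-\partial_x\psi$, so that $0\le\rho\le\phi$. Since
$$
u^N(t,x)=N\big[\psi^N(t,x)-\psi^N(t,x+1/N)\big],
$$
we have $u^N\to\rho$ as distributions on $Q$. The measures $v^Ndt\,dx$ have bounded mass, so they converge vaguely on $Q$ along a further subsequence. Since $0\le v^N\le u^N$, their limit has a density $v$ with $0\le v\le\rho$.

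Multiply (11) by $\chi'(t)$, where $\chi\in C_c^\infty(0,T)$, and integrate in $t$. Integrate the right side by parts and let $N\to\infty$, using (10). This gives
$$
-\iint_Q\chi'G\,\psi=\iint_Q\chi\,(G'-bG)\,v\qquad(G\in\mathcal G).
$$
The products $\chi(t)G(x)$ span a dense set of test functions, so
$$
\partial_t\psi=-(\partial_x+b)v.\tag{14}
$$

**Step 4. Identification of the flux.** If $\beta>0$, Lemma 3(c) gives $v=\rho=\Phi(\rho)$.

If $\beta=0$, pass to the limit in (12) as we did in (11). This is legitimate because $D^N\tilde h^N$ converges uniformly to the continuous function $(G'-bG)\psi$, while the measures $v^Ndt\,dx$ have bounded mass and converge vaguely. We obtain
$$
\partial_t\frac{\psi^2}2=-(\partial_x+b)(\psi v)-(\rho-v).
$$
On the other hand, Lemma 1 applied to (14) with $F(r)=r^2/2$ gives
$$
\partial_t\frac{\psi^2}2=-(\partial_x+b)(\psi v)-\rho v .
$$
Hence $\rho-v=\rho v$ almost everywhere, that is, $v=\rho/(1+\rho)=\Phi(\rho)$.

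In every regime, (14) is therefore (3), and $\psi$ is a shape solution. By Step 1, the Theorem is proved. ∎
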